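\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\bM}{\overline M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Det}{Det}
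\DeclareMathOperator{\pf}{pf}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title[Classification of cyclic group actions on noncommutative tori]
{Equivariant Morita classification of cyclic group actions on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative torus, Morita equivalence, crossed product, equivariant $KK$-theory}
\subjclass[2020]{46L35, 46L55, 19K35}

\begin{document}

\begin{abstract}
We classify, up to equivariant Morita equivalence, the actions of a finite cyclic group on noncommutative tori that come from a linear action on $\Z^n$ which is free outside the origin. The order, the dimension and the parameter are arbitrary. Two such actions are equivalent exactly when they induce isomorphic actions on the centres and on the ordered $K_0$-groups. This is the equivariant form of the theorem of Elliott and Li. Explicitly, a complete invariant consists of the dimension, the lattice of central monomials, and the trace ranges of the crossed products by all subgroups, up to one common positive factor. We deduce the Morita classification of the crossed products. A non-simple crossed product determines the group and the action, while a simple one need not even determine the torus. The main step is an integral rigidity theorem in equivariant $KK$-theory, which we combine with recent theorems of Chakraborty--Kundu and of Gardella.
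\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real skew-symmetric $n\times n$ matrix $\te$ determines the noncommutative torus $A_\te$. This twisted group $\mathrm C^*$-algebra of $L=\Z^n$ is spanned by unitaries with
\[
 U_xU_y=\exp(\pi i\,x^t\te y)\,U_{x+y},\qquad x,y\in L,
\]
and has the canonical trace $\tau_\te(U_x)=\delta_{x,0}$. Fix $k\geq2$ and put $G=\Z/k\Z$. We call $(\te,W)$ a \emph{cyclotomic pair} of order $k$ and dimension $n$ if $W\in\GL_n(\Z)$, $W^t\te W=\te$, and all eigenvalues of $W$ are primitive $k$th roots of unity. The last condition says that $W$ defines an action of $G$ which is free on $L\setminus\{0\}$. The automorphism $\alpha_W(U_x)=U_{Wx}$ then generates an action of $G$ on $A_\te$. This class contains the flips, the actions of orders $3$, $4$ and $6$ on rotation algebras, and the actions by companion matrices of cyclotomic polynomials studied by Jeong and Lee \cite{JL}. For prime $k$, the eigenvalue condition just means $W^k=I_n$ and $1\notin\operatorname{spec}(W)$.

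The tori themselves are classified. After work of Rieffel \cite{Ri}, Rieffel--Schwarz \cite{RS}, Li \cite{Li} and Phillips \cite{PhAT}, Elliott and Li proved that two noncommutative tori are Morita equivalent if and only if their centres and their ordered $K_0$-groups are isomorphic \cite{EL}. The Morita classes of the crossed products were determined for irrational rotation algebras in \cite{ELPW,BCHL}, and for flips on simple tori in \cite{Ch}. Recently Chakraborty and Kundu \cite{CK} showed that, when $1\notin\operatorname{spec}(W)$, an element of $\mathrm{SO}(n,n|\Z)$ which intertwines two lattice actions produces an equivariant Morita equivalence. With this sufficient condition they classified the crossed products for $n=2$, and the flip crossed products under rank conditions which cover $n\leq4$.

We give a necessary and sufficient condition for all cyclotomic pairs. Write $\sim_M$ for Morita equivalence and $\sim_G$ for $G$-equivariant Morita equivalence. For $F\leq G$ put
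\begin{equation}\label{eq:invariants}
\begin{split}
 H_\te&=\{x\in L:\te x\in\Z^n\},\\
 \cR^F_\te&=(\tau_\te)_*\bigl(K_0(A_\te)^F\bigr)
 =\Bigl\{\sum_Ia_I\pf(\te_I):\ \sum_Ia_Ie_I\in(\Lambda^{\ev}L)^F\Bigr\}.
\end{split}
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,n\}$ of even size, $(e_I)$ is the standard basis of $\Lambda^{\ev}L$, and $\te_I$ is a principal submatrix. The $U_x$ with $x\in H_\te$ span the centre of $A_\te$. We call $\te$ \emph{nondegenerate} if $H_\te=0$, that is, if $A_\te$ is simple. We shall see that $|F|^{-1}\cR^F_\te$ is the range of the canonical trace on $K_0(A_\te\rtimes F)$.

\begin{thm}\label{thm:main}
Let $(\te,W)$ and $(\te',W')$ be cyclotomic pairs of order $k$ and of dimensions $n$ and $n'$. The following are equivalent.
\begin{enumerate}
\item $(A_\te,\alpha_W)\sim_G(A_{\te'},\alpha_{W'})$.
\item The centres of $A_\te$ and $A_{\te'}$ are $G$-equivariantly isomorphic, and so are their ordered $K_0$-groups.
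\item $n=n'$, the $G$-modules $H_\te$ and $H_{\te'}$ are isomorphic, and there is $\lambda>0$ such that $\cR^F_{\te'}=\lambda\cR^F_\te$ for every subgroup $F\leq G$.
\end{enumerate}
If $\te$ and $\te'$ are nondegenerate, the two actions are cocycle conjugate if and only if there is a $G$-equivariant order isomorphism $K_0(A_\te)\to K_0(A_{\te'})$ preserving the class of the unit.
\end{thm}

This leads to the classification of the crossed products, in which the orders of the groups may differ.

\begin{thm}\label{thm:crossed}
Let $(\te,W)$ and $(\te',W')$ be cyclotomic pairs of orders $k$ and $k'$. Put $G'=\Z/k'\Z$, $B=A_\te\rtimes G$ and $B'=A_{\te'}\rtimes G'$.
\begin{enumerate}
\item Suppose that $\te$ is degenerate. Then $B\sim_MB'$ if and only if $k=k'$ and $(A_\te,\alpha_W)\sim_G(A_{\te'},\alpha_{W'}^j)$ for some $j$ prime to $k$.
\item Suppose that $\te$ is nondegenerate. Then $B\sim_MB'$ if and only if $\te'$ is nondegenerate, $\rank K_i(B)=\rank K_i(B')$ for $i=0,1$, and $\cR^{G'}_{\te'}=\lambda\cR^G_\te$ for some $\lambda>0$. The condition on ranks is automatic if $n=n'$ and $k=k'$.
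\end{enumerate}
\end{thm}

The flip acts trivially on $K_0$, so the case $k=2$ of these theorems removes the rank conditions from \cite[Theorem~1.2]{CK}. For larger $k$ the answer is different in kind. Already for $n=k=4$, Morita equivalence of the tori neither implies nor follows from Morita equivalence of the crossed products, and the two together do not imply equivariant Morita equivalence (Example~\ref{exa:four}). On the other hand, equivalent actions can come from lattices that no element of $\mathrm{SO}(n,n|\Z)$ relates (Example~\ref{exa:23}).

The core of the paper is a statement about commutative tori. Put $\cO=\Z[\zeta_k]$. A \emph{cyclotomic lattice} is a nonzero finitely generated torsion-free $\cO$-module $L$, on which the generator of $G$ acts as $\zeta_k$. Let $M=\Lambda^{\ev}L=K_0(C^*(L))$ and $e_G=k^{-1}\sum_{g\in G}g$. Inside $M\otimes\Q$ define
\[
 \bM=e_GM,\qquad \bM_F=e_G(M^F)\quad(F\leq G).
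\]
Let $\mathcal G$ be the group of automorphisms of $\bM$ which map every $\bM_F$ onto itself.

\begin{thm}\label{thm:KK}
Let $L$ and $L'$ be cyclotomic lattices of the same rank.
\begin{enumerate}
\item $C^*(L)$ and $C^*(L')$ are $KK^G$-equivalent.
\item Every element of $\mathcal G$ is induced by an invertible element of $KK^G(C^*(L),C^*(L))$.
\end{enumerate}
\end{thm}

We prove both parts one prime at a time and then patch by strong approximation. The obstruction to patching is a determinant. In (i) it is removed by the Reidemeister torsion of an isogeny. In (ii) it is removed by cyclotomic units, a device suggested by Swan's treatment of his projective modules over cyclic groups \cite{Sw}. The local analysis rests on the cohomology computations of Langer and L\"uck \cite{LL1,LL2}.

The passage from Theorem~\ref{thm:KK} to Theorem~\ref{thm:main} uses two recent preprints. The theorem of Chakraborty and Kundu lets us split off the centre equivariantly, and Gardella's classification of strongly outer actions \cite{Ga} turns a suitable $KK^G$-equivalence into a cocycle conjugacy. Theorem~\ref{thm:KK} is independent of both.

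Section~\ref{sec:prelim} collects the results that we quote and sets up the determinants. Section~\ref{sec:local} constructs $p$-adic summands of $C^*(L)$. Theorem~\ref{thm:KK} is proved in Section~\ref{sec:KK}, Theorem~\ref{thm:main} in Section~\ref{sec:actions}, and Theorem~\ref{thm:crossed} in Section~\ref{sec:applications}, which also has the examples. Two elementary computations are postponed to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

For a prime $p$, we write $\Z_p$ for the $p$-adic integers and $N_p=N\otimes\Z_p$ for an abelian group $N$. Products of $KK^G$-classes are written as compositions, and $\Sigma$ denotes suspension. We abbreviate the value $\varphi(k)$ of Euler's function to $\varphi$.

\subsection{Cyclotomic lattices}

Let $L$ be a cyclotomic lattice of rank $n=d\varphi$. Put $T=\widehat L$ and $X=C^*(L)=C(T)$, so that $K_0(X)=\Lambda^{\ev}L$ and $K_1(X)=\Lambda^{\odd}L$. Primed letters will refer to a second lattice $L'$. If $g\in G$ has order $e>1$, then
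\begin{equation}\label{eq:fixed}
 |T^g|=\det(1-g\mid L)=\Phi_e(1)^{n/\varphi(e)},
\end{equation}
where $\Phi_e(1)=p$ if $e$ is a power of a prime $p$, and $\Phi_e(1)=1$ otherwise. Let $S\subset T$ be the set of points with nontrivial stabilizer. It is finite, and its points are killed by $k$ because $1-\zeta_e$ divides $k$. Comparing the numbers \eqref{eq:fixed} shows that every subgroup of prime power order is the stabilizer of some point of $T$.

\begin{lem}\label{lem:LL}
Let $F\leq G$.
\begin{enumerate}
\item $\widehat H^i(F,\Lambda^jL)=0$ if $i+j$ is odd, and $K^F_*(X)$ is a finitely generated free abelian group.
\item The map $K^F_j(X)\to K_j(X)^F$ is surjective for $j=0$ and injective for $j=1$.
\item If $k\geq3$, the same holds for $KK^F_j(X,\C)\to\Hom_F(K_j(X),\Z)$, and $KK^G(X',X)$ is a finitely generated free abelian group.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) consists of \cite[Theorem~0.1]{LL1} and the main theorem of \cite{LL2}.

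By (i), the groups $H^r(F,K^{1-r}(T))$ vanish for $r\geq2$. So every class in $K^0(T)^F$ survives in the spectral sequence of the Borel construction, and extends to $T\times_FEF^{(r)}$ for every skeleton $EF^{(r)}$. The Atiyah--Segal theorem \cite{AS} identifies the pro-group $K^0(T\times_FEF^{(r)})$ with the system of quotients of $K^0_F(T)$ by the powers of the augmentation ideal. Hence the class comes from $K^0_F(T)$. Next,
\[
 K^*_F(T)\otimes\C=\bigoplus_{g\in F}\bigl(K^*(T^g)\otimes\C\bigr)^F,
\]
and only $g=1$ contributes in odd degree. Thus the kernel of $K^1_F(T)\to K^1(T)$ is torsion, and it vanishes by (i).

If $k\geq3$, then $T$ has an invariant complex structure. Poincar\'e duality \cite{Ka} gives isomorphisms $KK^F_*(C(T),Y)\cong K^F_*(C(T)\otimes Y)$ compatible with restriction. So (iii) follows from (ii), and from (i) applied to $L'\oplus L$.
\end{proof}

We say that a character of $G$ \emph{occurs} if it is a constituent of $\Lambda^*L\otimes\C$.

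\begin{lem}\label{lem:characters}
Let $k\geq4$ be even.
\begin{enumerate}
\item If $\varphi>8$, every character of $G$ occurs.
\item Every character whose order is not a power of $2$ occurs, unless $d=1$ and $k\in\{6,12\}$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:characters}.

\subsection{Deformation to the commutative torus}

The next lemma is known; the argument is essentially that of \cite{ELPW}.

\begin{lem}\label{lem:deform}
For a cyclotomic pair $(\te,W)$, the algebra $A_\te$ is $KK^G$-equivalent to $C^*(L)$.
\end{lem}

\begin{proof}
The twisted regular representations of $L$ for the parameters $-t\te$, $0\leq t\leq1$, combine with the permutation representation of $G$ to a continuous family of projective representations of $L\rtimes G$ on $\ell^2(L)$. Conjugation gives an action of $L\rtimes G$ on $C([0,1],\mathcal K)$. A finite subgroup $F$ has finite $H^2(F,\T)$, so its action is exterior equivalent to one that is constant in $t$. Hence each evaluation map is a $KK^F$-equivalence. As $L\rtimes G$ is amenable, it is a $KK^{L\rtimes G}$-equivalence by \cite[Theorem~8.5]{MN}. Taking crossed products by $L$, we see that the evaluation maps of the field $(A_{t\te})_{t\in[0,1]}$ are $KK^G$-equivalences.
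\end{proof}

Under the resulting identification $K_0(A_\te)=\Lambda^{\ev}L$, the trace is the pairing with the exterior exponential of $\te$, up to a sign in each degree \cite[Theorem~3.1]{El}. This gives the second formula for $\cR^F_\te$ in \eqref{eq:invariants}. Restriction of modules from $A_\te\rtimes F$ to $A_\te$ multiplies traces by $|F|$. So Lemma~\ref{lem:LL}(ii) shows that the canonical trace satisfies
\begin{equation}\label{eq:range}
 \tau_*K_0(A_\te\rtimes F)=|F|^{-1}\cR^F_\te .
\end{equation}
We shall also need the bound
\begin{equation}\label{eq:rankbound}
 \rank\cR^{\{1\}}_\te\leq2^{\,n-\varphi/2}.
\end{equation}
It is clear for $k=2$. Let $k\geq3$, and let $\mathcal A$ be the $\Q$-algebra generated by the invariant rational alternating $2$-forms on $L$. Then $\exp(\te)\in\mathcal A\otimes\R$, so the rank is at most $\dim\mathcal A$. The complexified dual of $L$ is the sum of $\varphi/2$ pairs $N\oplus\overline N$ of eigenspaces of dimension $d$. The algebra $\mathcal A\otimes\C$ lies in the tensor product of the spaces $\bigoplus_j\Lambda^jN\otimes\Lambda^j\overline N$. Each has dimension $\binom{2d}d\leq2^{2d-1}$, and \eqref{eq:rankbound} follows.

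\subsection{Strongly outer actions}\label{sec:outer}

Let $(\te,W)$ be a cyclotomic pair with $\te$ nondegenerate. Then $A_\te$ is a simple A$\T$ algebra of tracial rank zero with a unique tracial state \cite{PhAT}. The action is strongly outer, meaning that no $g\neq1$ is inner on the tracial weak closure. Indeed, an implementing unitary $v$ would satisfy $U_{gx}vU_x^*=v$. The moduli of its Fourier coefficients would then be invariant under the infinite group $(g-1)L$, which is impossible. By \cite[Section~5]{ELPW} and \cite{PhTR}, each $A_\te\rtimes F$ is therefore simple, of tracial rank zero, and has a unique tracial state. In particular, its $K_0$-classes of positive trace are positive.

Let $\mathcal B$ be the thick subcategory of $KK^G$ generated by the algebras $C(G/F)$. It contains $C(T)$, and hence $A_\te$. We use Gardella's theorem in the following form.

\begin{prp}\label{prp:Gardella}
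Let $A$ and $B$ be unital, simple, separable, nuclear, $\mathcal Z$-stable $\mathrm C^*$-algebras which satisfy the UCT and have unique tracial states. Let $G$ act strongly outerly on both, with $A\in\mathcal B$. If some invertible $x\in KK^G(A,B)$ preserves the class of the unit and the trace on $K_0$, then the actions are cocycle conjugate.
\end{prp}

\begin{proof}
By \cite[Theorem~A]{Ga}, the conclusion holds if the invertible, unit-preserving class $x$ is \emph{tracially compatible}. This means the following. Let $\mathcal Q_B$ be the inductive limit of the tracial completions of the algebras $B\otimes\mathcal Z^{\otimes j}$, where $G$ acts by the Bernoulli shift on each copy of $\mathcal Z$. The image of $x$ in $KK^G(A,\mathcal Q_B)$ must equal the class of a certain unital trace-preserving cocycle morphism $A\to\mathcal Q_B$.

Here the tracial completions are $\mathrm{II}_1$ factors with outer actions, so their crossed products by subgroups $F$ are again $\mathrm{II}_1$ factors. Thus $K^F_1(\mathcal Q_B)=0$, and $K^F_0(\mathcal Q_B)\to K_0(\mathcal Q_B)=\R$ is bijective. In other words, the natural map
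\[
 KK^G_*(Y,\mathcal Q_B)\longrightarrow\Hom_G(K_*(Y),\R)
\]
is bijective for $Y=C(G/F)$. Both sides are cohomological in $Y$, since $\R$ is an injective $\Z[G]$-module. Hence the map is bijective for $Y=A$. Both classes in question induce the trace on $K_0(A)$, so they are equal.
\end{proof}

\subsection{Ranks and determinants}\label{sec:det}

In this subsection and in Section~\ref{sec:local}, $k\geq4$ is even. Thus $G$ contains the element $-1$, which acts as $(-1)^j$ on $K_j(X)$.

Since $G$ is abelian, the ring $\fC=R(G)\otimes\Z[G]$ acts on every object of $KK^G$, and the action commutes with all morphisms. We view its elements as functions on $G\times\widehat G$ by $(\nu\otimes h)(g,\chi)=\nu(g)\chi(h)$. Then $\fC[1/k]$ consists of all Galois-equivariant functions with values in $\cO[1/k]$, where $\zeta_k\mapsto\zeta_k^t$ acts on pairs by $(g,\chi)\mapsto(g^t,\chi^t)$. It is a product of Dedekind domains $\fC_\omega$, one for each Galois orbit $\omega$ of pairs.

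Let $\delta_F\in R(F)[1/k]$ be the indicator function of the set of generators of $F$. For $Y\in\mathcal B$, decompose the graded $\fC[1/k]$-module
\[
 V(Y)=\bigoplus_{F\leq G}\delta_FK^F_*(Y)[1/k]=\bigoplus_\omega V_\omega(Y).
\]
After extension of scalars to an algebraically closed field it splits into eigenspaces $V_{g,\chi}(Y)$. If $Y=C_0(Z)$, then $V_{g,\chi}(Y)$ is the $\chi$-eigenspace of the $K$-theory of $Z^g$. Put
\[
 \rk_Y(g,\chi)=\dim V_{g,\chi}(Y)_{\ev}-\dim V_{g,\chi}(Y)_{\odd}.
\]
The modules $V_\omega(X)$ are projective. Each lies in a single degree: the degree is even if $g\neq1$, and it is determined by $\chi(-1)$ if $g=1$. The universal coefficient theorem with $k$ inverted \cite[Theorem~5.2]{MNa} therefore gives
\begin{equation}\label{eq:UCT}
 KK^G(X',X)[1/k]=\prod_\omega\Hom_{\fC_\omega}\bigl(V_\omega(X'),V_\omega(X)\bigr).
\end{equation}
The component of $V(X)$ at the pair $(1,1)$ is $\bM[1/k]$. We write $\bar f$ for the corresponding component of a morphism $f$.

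Let $E=KK^G(X,X)$, and let $\Omega$ be the set of pairs with $V_{g,\chi}(X)\neq0$. These pairs satisfy $\chi(g)=1$. For each $p\mid k$ fix an embedding $\overline\Q\subset\overline\Q_p$. An invertible element $e$ of $E\otimes\Q$ or $E\otimes\Q_p$ has the graded determinant
\[
 \Det(e)(g,\chi)=\det\bigl(e\mid V_{g,\chi}(X)\bigr)^{\pm1},\qquad(g,\chi)\in\Omega,
\]
with exponent $+1$ in even degree and $-1$ in odd degree. A \emph{global unit} is the restriction to $\Omega$ of a unit of $\fC[1/k]$. By \eqref{eq:UCT}, every global unit is the determinant of an element of $E[1/k]^\times$, because a nonzero projective module over a Dedekind domain has a summand of rank one.

To work \emph{at $p$} means to tensor all morphism groups with $\Z_p$ and to adjoin images of idempotents. Let $Y$ be a direct summand of $X$ at $p$, and let $c\in\fC_p^\times$. Write $c_Y\in E_p^\times$ for the automorphism which is $c$ on $Y$ and the identity on its complement. Then
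\begin{equation}\label{eq:scale}
 \Det(c_Y)=c^{\rk_Y},\qquad\text{and}\qquad\overline{c_Y}=1\ \text{ if }c(1,1)=1.
\end{equation}

\begin{lem}\label{lem:patch}
Let $f\in KK^G(X',X)[1/k]$ be invertible. Suppose that for each $p\mid k$ there is an invertible $f_p\in KK^G(X',X)_p$ with $\Det(f_pf^{-1})=1$. Then there is an invertible $\kappa\in KK^G(X',X)$. If $\bar f_p=\bar f$ for all $p\mid k$, one can arrange that $\bar\kappa=\bar f$.
\end{lem}

\begin{proof}
By strong approximation \cite[Theorem~7.12]{PR}, $\SL(V_\omega(X))$ is dense in $\prod_{p\mid k}\SL(V_\omega(X)\otimes\Q_p)$. Choose $s\in\prod_\omega\SL(V_\omega(X))\subset E[1/k]^\times$ so close to each $f_pf^{-1}$ that $sf$ lies in the open set $E_p^\times f_p$. Under the additional hypothesis take $\bar s=1$. Then $\kappa=sf$ and its inverse are integral at every prime, and Lemma~\ref{lem:LL}(iii) finishes the proof.
\end{proof}

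\section{Local summands of the torus}\label{sec:local}

Fix a prime $p\mid k$. Write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup, of order $p^a$, and let $P_i\leq P$ have order $p^i$. A \emph{block} is a primitive idempotent $\ep$ of $\Z_p[Q]$. The ring $\ep\Z_p[G]$ is local. The \emph{characters of $\ep$} are the $\chi\in\widehat G$ with $\chi(\ep)=1$, and the \emph{principal} block is that of the trivial character. If $p$ is odd, then $-1\in Q$. We then call $\ep$ \emph{even} or \emph{odd} according to the value of its characters at $-1$, and $\ep K_*(X)_p$ lies in the corresponding degree.

Put $X_i=C(G/P_i)$ for $0\leq i\leq a$. For $i\geq1$, let $P_i$ act on $\C$ through a faithful character. Let $\Delta_i\subset\C$ be the union of the closed rays from $0$ through the $p^i$th roots of unity, and put $Y_i=C_0(G\times_{P_i}\Delta_i)$. The group $P_i$ permutes the open rays freely and transitively, and likewise the sectors between them. So there are extensions
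\begin{gather}
 0\to\Sigma X_0\to Y_i\to X_i\to0,\label{eq:ext1}\\
 0\to\Sigma^2X_0\to C_0(G\times_{P_i}\C)\to Y_i\to0.\label{eq:ext2}
\end{gather}
By Bott periodicity, the middle term of \eqref{eq:ext2} is $KK^G$-equivalent to $X_i$. From \eqref{eq:ext1} we get $K_0(Y_i)=0$ and $K_1(Y_i)=\Z[G]/(\sum_{h\in P_i}h)$. With the convention $Y_0=0$,
\begin{equation}\label{eq:ranks}
 \rk_{X_i}(g,\chi)=\begin{cases}1&\text{if $g\in P_i$ and $\chi|_{P_i}=1$},\\0&\text{otherwise},\end{cases}
 \qquad\rk_{Y_i}=\rk_{X_i}-\rk_{X_0}.
\end{equation}
We call the objects $X_0,\dots,X_a$, $Y_1,\dots,Y_a$ and $\Sigma X_0$ the \emph{models}.

\begin{lem}\label{lem:models}
Let $Y$ be a finite direct sum of models.
\begin{enumerate}
\item Every graded $G$-homomorphism $K_*(Y)\to K_*(X)$ or $K_*(X)\to K_*(Y)$ is induced by a $KK^G$-class.
\item If $\psi\in KK^G(Y,Y)_p$ vanishes on $K_*(Y)_p$, then $1+\psi$ is invertible.
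\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $KK^G_*(X_i,X)=K^{P_i}_*(X)$ and $KK^G_*(X,X_i)=KK^{P_i}_*(X,\C)$. This settles the case of $\Sigma X_0$, and with Lemma~\ref{lem:LL} that of $X_i$.

Given $K_1(Y_i)\to K_1(X)$, precompose it with the surjection $K_1(\Sigma X_0)\to K_1(Y_i)$ and lift the result to $x\in KK^G(\Sigma X_0,X)$. The composite of $x$ with the boundary map $\Sigma X_i\to\Sigma X_0$ of \eqref{eq:ext1} vanishes on $K$-theory. It is therefore zero, by the injectivity in Lemma~\ref{lem:LL}(ii). So $x$ extends to $Y_i$, and the extension induces the given map.

For the other direction, \eqref{eq:ext2} gives an exact triangle $X_i\to Y_i\to\Sigma X_0\to\Sigma X_i$, whose middle map is injective on $K_1$. Given $K_1(X)\to K_1(Y_i)$, compose it with this injection and lift the result to $x\in KK^G(X,\Sigma X_0)$. The image of $x$ in $KK^G(X,\Sigma X_i)$ vanishes on $K$-theory, so it is zero by Lemma~\ref{lem:LL}(iii). Thus $x$ lifts to $Y_i$, and the lift induces the given map.

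(ii) Let $F=P_j$ with $j\geq1$ act on the circle through a faithful character $\nu$. The circle has one free orbit of cells in each of the dimensions $0$ and $1$, so $\psi^2$ vanishes on $K^F_*(Y\otimes C(\T))_p$. By the Gysin sequence, $\psi^2$ maps $K^F_*(Y)_p$ into $(1-\nu)K^F_*(Y)_p$. Since $1-\nu$ is nilpotent modulo $p$, it follows that $1+\psi$ is bijective on $K^F_*(Y)_p=KK^G_*(X_j,Y)_p$. This also holds for $j=0$. By \eqref{eq:ext1} and the five lemma, composition with $1+\psi$ is bijective on $KK^G(Y,Y)_p$. Hence $1+\psi$ is invertible.
\end{proof}

\begin{prp}\label{prp:local}
For each block $\ep$ there are a finite direct sum $Y$ of models and a split monomorphism $\ep Y\to X$ at $p$ which induces an isomorphism $\ep K_*(Y)_p\cong\ep K_*(X)_p$. Moreover:
\begin{enumerate}
\item for each $1\leq i\leq a$, at least one of $X_i$ and $Y_i$ appears in $Y$;
\item if $p=2$, only $X_1,\dots,X_a$ and $Y_1$ can appear;
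\item if all characters of $\ep$ occur, then $\rk_{\ep X_0}$ is an integer combination of rank functions of summands of $X$ at $p$.
\end{enumerate}
\end{prp}

\begin{proof}
By a theorem of Endo and Miyata \cite[Theorem~1.5]{EM}, a lattice $N$ over a finite cyclic group with $H^1(F,N)=0$ for all subgroups $F$ is a summand of a permutation lattice. By the Krull--Schmidt theorem, $\ep N_p$ is then a direct sum of modules $\ep\Z_p[G/P_i]$. Lemma~\ref{lem:LL}(i) allows us to apply this to $K_0(X)$, and to the cokernel of the standard embedding $K_1(X)\to\Z[G]\otimes K_1(X)$. By Schanuel's lemma, $\ep K_1(X)_p$ is thus a direct sum of copies of $\ep\Z_p[G]$ and of the kernels of the maps $\ep\Z_p[G]\to\ep\Z_p[G/P_i]$. If $h$ generates $P_i$, this kernel is $(1-h)\ep\Z_p[G]\cong\ep K_1(Y_i)_p$.

We obtain $Y$ and an isomorphism $\ep K_*(Y)_p\cong\ep K_*(X)_p$. By Lemma~\ref{lem:models}(i), it and its inverse lift to morphisms $\iota=\ep\iota:Y\to X$ and $\pi=\ep\pi:X\to Y$ at $p$. Lemma~\ref{lem:models}(ii), applied to $\psi=\pi\iota-\ep$, shows that $\pi\iota$ is invertible on $\ep Y$. So $\iota$ is a split monomorphism on $\ep Y$.

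(i) Let $m_i$ be the total multiplicity of $X_i$ and $Y_i$ in $Y$, and let $s_i$ be the multiplicity of $\ep\Z_p[G/P_i]$ in $\ep\Z_p[S]$. Consider the graded trace of an element $g\neq1$. On $K_*(X)$ it equals the trace of $g$ on $\Z[S]$, by \eqref{eq:fixed}. On $K_*(X_i)$ and $K_*(Y_i)$ it equals the trace on $\Z[G/P_i]$, and on $K_*(\Sigma X_0)$ it is zero. Apply this to $h\ep$, where $h$ generates $P_j$ and $j\geq1$. We get
\[
 \sum_{i\geq j}m_i[P:P_i]=\sum_{i\geq j}s_i[P:P_i].
\]
Hence $m_i=s_i$ for $i\geq1$. Finally $s_i\geq1$, since $S$ contains an orbit $G/P_i$.

(ii) For the other models, $-1\in G$ does not act as a scalar on the $\ep$-part of the $K$-theory.

(iii) Let $p$ be odd. If $\ep$ is even, a character of $\ep$ which is faithful on $P$ can only come from the model $X_0$. If $\ep$ is odd, a character of $\ep$ which is trivial on $P$ can only come from $\Sigma X_0$. In both cases some summand has rank function $\pm\rk_{\ep X_0}$. Now let $p=2$. By (ii), a character whose kernel on $P$ is $P_1$ can only come from $X_1$, and one which is faithful on $P$ can only come from $Y_1$. So both models appear, and $\rk_{\ep X_0}=\rk_{\ep X_1}-\rk_{\ep Y_1}$.
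\end{proof}

Fix such a decomposition for each block. In the principal block, each copy of $X_t$ contributes one basis vector of $\bM_p$, which we say has \emph{type} $t$. Let $N_t$ be the span of the basis vectors of type $t$. If $F\cap P=P_j$, then
\begin{equation}\label{eq:flag}
 (\bM_F)_p=\bigoplus_tp^{\max(0,j-t)}N_t .
\end{equation}
Let $\fH_p$ be the ring of endomorphisms of $\bM_p$ that preserve all these submodules. It consists of the matrices whose component $N_t\to N_{t'}$ is divisible by $p^{\max(0,t-t')}$. Equivalently, an endomorphism lies in $\fH_p$ if and only if it maps each $N_t$ into $(\bM_{P_t})_p$. As $k\bM\subseteq\bM_F$, we have
\begin{equation}\label{eq:G}
 \mathcal G=\{u\in\GL(\bM):u\in\fH_p^\times\text{ for all }p\mid k\}.
\end{equation}
By Proposition~\ref{prp:local}, the types that appear form an interval. It is $\{0,\dots,a\}$ or $\{1,\dots,a\}$ for odd $p$, and $\{1,\dots,a\}$ or $\{2,\dots,a\}$ for $p=2$.

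\section{The equivariant $KK$-equivalence}\label{sec:KK}

We first reduce to even $k\geq4$. If $k$ is odd, then $L$ is a cyclotomic lattice for the cyclic group $G\times\{\pm1\}$. Since $-1$ acts trivially on $M$, enlarging the group changes neither $\bM$ nor the family of subgroups $\bM_F$, and equivalences for the larger group restrict to $G$. If $k=2$, the lattice is determined by its rank. In $KK^G$ we then have $C(\T)\cong\C\oplus C_0(\R)$, with the sign action on $\R$. Bott periodicity gives $X\cong\C^{2^{n-1}}\oplus C_0(\R)^{2^{n-1}}$, so every automorphism of $M=\bM$ lifts. This proves Theorem~\ref{thm:KK} for $k=2$.

\subsection{Independence of the lattice}

\begin{proof}[Proof of Theorem~\ref{thm:KK}\textup{(i)}]
Let $k\geq4$ be even. If $\varphi\leq8$, then $\cO$ has class number one \cite[Theorem~11.1]{Wa}, and $L\cong L'$. So assume that $\varphi>8$. By the structure theory of modules over Dedekind domains, we may take $L'$ to be a submodule of $L$ whose index $q$ is prime to $k$. Let $\iota:X'\to X$ be the inclusion. The dual isogeny $T\to T'$ is an isomorphism on $k$-torsion points, so it maps $S$ bijectively onto $S'$.

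The class $\iota$ is invertible at each $p\mid k$. To see this, compose it on either side with the map induced by $q:L\to L'$. The composites are induced by multiplication by $q$ on the two lattices, and their eigenvalues on $V$ are powers of $q$ and roots of unity. By \eqref{eq:UCT} and the Cayley--Hamilton theorem, they are invertible at $p$.

Give $T$ and $T'$ finite $G$-CW structures, and approximate the isogeny by an equivariant cellular map. All cells outside $S$ and $S'$ are free. So the mapping cone $D$ of the induced map of cellular cochain complexes of $(T',S')$ and $(T,S)$ is a bounded complex of finitely generated free $\Z[G]$-modules. Since $S\cong S'$, its cohomology is
\[
 H^j(D)=\Lambda^jL/\Lambda^jL'.
\]
These groups are killed by a power of $q$, so $D[1/q]$ has a contraction $\gamma$. Choose bases of $D$, and consider the Reidemeister torsion
\[
 x=\det\bigl(\partial+\gamma:D^{\odd}[1/q]\to D^{\ev}[1/q]\bigr)\in\Z[1/q][G]^\times .
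\]
Let $\omega$ be the orbit of a pair $(1,\chi)$. The ring $\fC_\omega$ is flat over $\Z[G]$. Over a discrete valuation ring, the valuation of the torsion of a based complex is the alternating sum of the lengths of its cohomology modules \cite[Theorem~4.7]{Tu}. Hence $\chi(x)$ generates the alternating product of the order ideals of the modules $H^j(D)\otimes_{\Z[G]}\fC_\omega$. Only those $j$ with $(-1)^j=\chi(-1)$ contribute. Thus the cokernel of $\iota:V_\omega(X')\to V_\omega(X)$ has principal order ideal, generated by $\chi(x)^{\pm1}$, where the sign is $\chi(-1)$.

It follows that $\chi(x)^{\mp1}\det(\iota)$ is an isomorphism between the top exterior powers of these two projective modules. By Steinitz's theorem, it is the determinant of an isomorphism $f_\omega:V_\omega(X')\to V_\omega(X)$. For the orbits of pairs with $g\neq1$, the map $\iota$ is already an isomorphism, and we put $f_\omega=\iota$. By \eqref{eq:UCT} we have constructed an invertible $f\in KK^G(X',X)[1/k]$ with
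\[
 \Det(\iota f^{-1})=x^{\rk_{C(G)}}.
\]

Let $p\mid k$. Then $x\in\fC_p^\times$. All characters occur, by Lemma~\ref{lem:characters}(i). So Proposition~\ref{prp:local}(iii), summed over the blocks, and \eqref{eq:scale} give $e_p\in E_p^\times$ with $\Det(e_p)=x^{\rk_{C(G)}}$. Apply Lemma~\ref{lem:patch} with $f_p=e_p^{-1}\iota$.
\end{proof}

\subsection{Lifting automorphisms}

Let $k\geq4$ be even and $p\mid k$. Call $u\in\fH_p^\times$ \emph{liftable} if there are a global unit $z$ and elements $e_\ell\in E_\ell^\times$, one for each prime $\ell\mid k$, such that
\[
 \Det(e_\ell)=z\ \text{ for all }\ell,\qquad\bar e_p=u,\qquad\bar e_\ell=1\ \text{ for }\ell\neq p.
\]
The liftable elements form a subgroup of $\fH_p^\times$.

This subgroup contains all elementary matrices in $\fH_p$. Indeed, inclusion or transfer gives a morphism $X_t\to X_{t'}$ that acts on the corresponding basis vectors as $p^{\max(0,t-t')}$. So an elementary matrix is induced by a unipotent element of $E_p$, and we can take $z=1$. Cyclotomic units supply the remaining generators.

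\begin{lem}\label{lem:Swan}
Let $p$ be odd, and exclude the cases $d=1$, $k\in\{6,12\}$. Let $1\leq i\leq a$, and let $c$ be a positive integer prime to $p$. Let $u$ multiply one basis vector of type $i$ by $c$ and one of type $i-1$ by $c^{-1}$, and fix the others. Then $u$ is liftable.
\end{lem}

\begin{proof}
Put $[c](y)=1+y+\dots+y^{c-1}$. If $\zeta$ is a primitive $p$th root of unity, $[c](\zeta)$ is a unit of $\Z[\zeta]$. Let $h$ generate $P_i$, and let $\nu$ be a character of $G$ with kernel $P_{i-1}Q$. Writing $g_p$ for the component of $g$ in $P$, define
\[
 w(g,\chi)=\begin{cases}
 [c](\nu(g))&\text{if }g_p\in P_i\setminus P_{i-1},\\
 [c](\chi(h))^{-1}&\text{if $g_p\in P_{i-1}$ and $\chi(h)$ has order $p$},\\
 1&\text{otherwise}.
 \end{cases}
\]
This function is Galois-equivariant, takes unit values, and factors through $P\times\widehat P$. It is therefore a unit of $\fC[1/p]$. Let $z$ be the global unit which equals $w$ where $g\in P$, and $1$ elsewhere.

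We first construct $e_p$. Since $\nu$ and $h$ have $p$-power order,
\[
 \beta=c^{-1}\,[c](\nu)\otimes[c](h),\qquad\beta'=1\otimes[c](h)^{-1}
\]
are units of $\fC_p$. By Proposition~\ref{prp:local}(i), each odd block contains the models $Y_1,\dots,Y_a$, and each even block contains $X_1,\dots,X_a$. An even block also contains $X_0$, because its characters that are faithful on $P$ occur, by Lemma~\ref{lem:characters}(ii).

In each even block, let $e_p$ act as $\beta$ on one copy of $X_i$ and as $\beta'$ on one copy of $X_{i-1}$. In each odd block, do the same with $Y_i$ and $Y_{i-1}$. Let $e_p$ be the identity on the complement. In the principal block we use the copies belonging to the two given basis vectors. As $\beta(1,1)=c$ and $\beta'(1,1)=c^{-1}$, we have $\bar e_p=u$. The product $\beta\beta'$ equals $1$ wherever $g\in P_{i-1}$, and in particular on the support of $\rk_{X_0}$. So \eqref{eq:scale} and \eqref{eq:ranks} give, in even and odd blocks alike,
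\[
 \Det(e_p)=\beta^{\rk_{X_i}}(\beta')^{\rk_{X_{i-1}}}=z .
\]

Now let $\ell\mid k$ and $\ell\neq p$. For $1\leq j\leq a$, let $\delta_j\in R(G)_\ell$ be the indicator function of the set of $g$ such that $g_p$ generates $P_j$. This idempotent annihilates $C(G)$. It therefore annihilates $C_0(T\setminus S)$, which is built from finitely many free cells. So $\delta_jX\cong\delta_jC(S)$, and $\delta_jC(G/P_j)$ is a summand of $X$ at $\ell$. Put
\[
 \rho=\sum_{j=1}^a\rk_{\delta_jC(G/P_j)}+\sum_\ep\rk_{\ep C(G)},
\]
where $\ep$ runs over the blocks at $\ell$ whose characters are nontrivial on $P$. These characters occur, by Lemma~\ref{lem:characters}(ii). By Proposition~\ref{prp:local}(iii), $\rho$ is an integer combination of rank functions of summands of $X$ at $\ell$. As $w(1,1)=1$, formula \eqref{eq:scale} gives $e_\ell\in E_\ell^\times$ with $\bar e_\ell=1$ and $\Det(e_\ell)=w^\rho$.

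On $\Omega$, the function $\rho$ vanishes where $g\notin P$. Where $g\in P$ it equals $1$, except at the pairs with $g=1$ and $\chi|_P=1$, and there $w=1$. Hence $w^\rho=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KK}\textup{(ii)}]
Let $u\in\mathcal G$. The unit map and evaluation at the origin make $\C$ a summand of $X$. After changing the sign on this summand, we may assume that $\det u=1$.

We claim that $u$ is liftable at each $p\mid k$. Modulo $p$ it is block triangular, with invertible diagonal blocks indexed by the types. Gaussian elimination therefore writes $u$ as a product of elementary matrices in $\fH_p$ and a diagonal matrix of determinant $1$. As the types form an interval, the diagonal matrix is a product of matrices $\operatorname{diag}(c,c^{-1})$, $c\in\Z_p^\times$, each acting on two basis vectors of equal or adjacent types. We have
\[
 \begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}=
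 \begin{pmatrix}1&0\\c^{-1}-1&1\end{pmatrix}
 \begin{pmatrix}1&1\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\c-1&1\end{pmatrix}
 \begin{pmatrix}1&-c^{-1}\\0&1\end{pmatrix}.
\]
Take the vector of larger type first. The four factors then lie in $\fH_p$ if the types are equal, or if $c\equiv1\pmod p$. This proves the claim for $p=2$. For odd $p$ it allows us to take $c$ to be a positive integer, and Lemma~\ref{lem:Swan} applies.

It remains to consider $p=3$ in the two excluded cases. If $d=1$ and $k=6$, then $G$ acts trivially on $M$, and only one type appears. Let $d=1$ and $k=12$, and put $\zeta=\zeta_{12}$. The character with value $\zeta^8$ at the generator has multiplicity one in $M$, so exactly one basis vector has type $0$. The corresponding diagonal entry, reduced modulo $3$, is a homomorphism $\sigma:\fH_3^\times\to\{\pm1\}$. The argument above shows that $u$ is liftable at $3$ if $\sigma(u)=1$.

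Multiplication by the unit $1-\zeta$ on $L$ defines $e\in E^\times$. The eigenvalues of $\bar e$ are $1$, $1$ and $2\pm\sqrt3$, so $\det\bar e=1$. On the $\zeta^8$-eigenspace, $e$ acts by $(1-\zeta)(1-\zeta^7)=\zeta^{-2}$, which is $-1$ modulo the prime above $3$. Thus $\sigma(\bar e)=-1$. Replacing $u$ by $u\bar e$ at the outset if necessary, we obtain the claim in this case too.

Multiply together the families $(e_\ell)$ obtained for the different primes $p$. We get a global unit $z$ and elements $f_\ell\in E_\ell^\times$ with $\bar f_\ell=u$ and $\Det(f_\ell)=z$ for all $\ell\mid k$. By \eqref{eq:UCT} there is $f\in E[1/k]^\times$ with $\bar f=u$ and $\Det(f)=z$. Lemma~\ref{lem:patch} gives the required element of $E^\times$.
\end{proof}

\subsection{Matching the traces}

A $G$-invariant homomorphism $\tau:M\to\R$ factors through $\bM$, and $\tau(M^F)=\tau(\bM_F)$. We keep the letter $\tau$ for the induced map $\bM_p\to\tau(\bM)_p$.

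\begin{lem}\label{lem:stabilizer}
Let $k\geq4$ be even and $p\mid k$. Let $\tau:\bM\to\R$ be a homomorphism with nonzero kernel whose image has rank at most $2^{n-\varphi/2}$. The determinants of the elements $u\in\fH_p^\times$ with $\tau u=\tau$ fill $\Z_p^\times$ if $p\neq3$, and include $1+3\Z_3$ if $p=3$.
\end{lem}

The proof is in Appendix~\ref{app:stabilizer}.

\begin{prp}\label{prp:traces}
Let $k\geq2$. Let $\tau,\tau':\bM\to\R$ be homomorphisms with $\tau(\bM_F)=\tau'(\bM_F)$ for all $F\leq G$, and with $\rank\tau(\bM)\leq2^{n-\varphi/2}$. Then $\tau=\tau'u$ for some $u\in\mathcal G$.
\end{prp}

\begin{proof}
Both maps are split surjections onto the same free abelian group, so $\tau=\tau'u_0$ for some $u_0\in\GL(\bM)$. If $k=2$ or $\ker\tau=0$, then $u_0\in\mathcal G$. As above, we may thus assume that $k\geq4$ is even and that $\ker\tau\neq0$.

Let $p\mid k$. For each basis vector $b$ of type $t$, choose $v(b)\in(\bM_{P_t})_p$ with $\tau'(v(b))=\tau(b)$. This defines $v\in\fH_p$ with $\tau=\tau'v$. Similarly $\tau'=\tau v'$ with $v'\in\fH_p$. The ring $\fH_p$ is semilocal, so it has stable rank one. From $vv'+(1-vv')=1$ we get $y\in\fH_p$ such that $u_p=v+(1-vv')y$ is a unit. Since $\tau'(1-vv')=0$, we have $\tau=\tau'u_p$.

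By Lemma~\ref{lem:stabilizer}, we can adjust the $u_p$ so that they all have the same determinant, equal to $1$ or $-1$. If $3\mid k$, the sign is dictated by $\det u_3$ modulo $3$. As $\ker\tau\neq0$, we can give $u_0$ this determinant too. The group of $s\in\SL(\bM)$ with $\tau s=\tau$ is
\[
 \Hom(\tau(\bM),\ker\tau)\rtimes\SL(\ker\tau),
\]
and it is dense in the product over $p\mid k$ of its $p$-adic analogues. Choose $s$ in it close to $u_0^{-1}u_p$ for all $p\mid k$. Then $u=u_0s$ lies in each of the open groups $\fH_p^\times$, so $u\in\mathcal G$ by \eqref{eq:G}.
\end{proof}

\section{Classification of the actions}\label{sec:actions}

\subsection{Splitting off the centre}

The following is an equivariant version of \cite[Proposition~3.3]{EL}. For the flip it appears in \cite[Section~5.2]{CK}. In dimension zero we put $A_\eta=\C$ and $\cR^F_\eta=\Z$.

\begin{prp}\label{prp:split}
For every cyclotomic pair $(\te,W)$ there is a cyclotomic pair $(\eta,W_0)$ of the same order and of dimension $m=n-\rank H_\te$, with $\eta$ nondegenerate, such that
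\[
 A_\te\sim_GC^*(H_\te)\otimes A_\eta .
\]
\end{prp}

\begin{proof}
On $\Gamma=L^*\oplus L$ consider the $G$-invariant forms
\[
 b\bigl((\xi,x),(\xi',x')\bigr)=\xi(x'),\qquad\langle v,w\rangle=b(v,w)+b(w,v).
\]
The graph $D=\{(\te y,y):y\in\R^n\}$ is an invariant maximal isotropic subspace of $\Gamma_\R$. In these terms, \cite[Theorem~1.1]{CK} says the following. If an equivariant isometry $L^*\oplus L\to L_1^*\oplus L_1$ of determinant one maps $D$ onto the graph of $\te_1$, then $A_\te\sim_GA_{\te_1}$. The condition on the determinant is automatic, because the graphs of skew-symmetric matrices all lie in one of the two families of maximal isotropic subspaces.

Let $\Gamma'\subseteq\Gamma$ be an invariant unimodular sublattice, and let $N\subset\Gamma'$ be invariant, primitive and isotropic. We claim that $\Gamma'$ contains an invariant isotropic sublattice in perfect duality with $N$. The pairing gives a surjection $\Gamma'\to N^*$. It has an equivariant section $s$, since $N^*$ is a projective $\cO$-module. Define an equivariant map $t:N^*\to N$ by $\langle t\xi,s\xi'\rangle=b(s\xi,s\xi')$. Then
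\[
 \langle(s-t)\xi,(s-t)\xi'\rangle=\langle s\xi,s\xi'\rangle-b(s\xi,s\xi')-b(s\xi',s\xi)=0,
\]
so $(s-t)N^*$ is the required sublattice.

Apply the claim to $N=D\cap\Gamma\cong H_\te$ to get $N'$. The lattice $\Gamma_0=(N\oplus N')^\perp$ is unimodular of rank $2m$. We have $N^\perp=N\oplus\Gamma_0$ and $D=N_\R\oplus D_0$, with $D_0\subset(\Gamma_0)_\R$ and $D_0\cap\Gamma_0=0$. The lattice $L^*\cap N^\perp$ is the annihilator of $H_\te$, so it has rank $m$. Let $J$ be the saturation of its projection to $\Gamma_0$. Since $L^*_\R\cap D=0$, the invariant isotropic lattice $J$ has rank $m$, and $J_\R\cap D_0=0$. The claim, applied in $\Gamma_0$, gives $\Gamma_0=J\oplus J'$.

Put $L_1=N\oplus J'$, and identify $L_1^*$ with $N'\oplus J$. Then $\Gamma=L_1^*\oplus L_1$, and $D$ is the graph of $0\oplus\eta$ for an invariant skew-symmetric form $\eta$ on $J'$. This form is nondegenerate because $D_0\cap\Gamma_0=0$.
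\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). An equivariant imprimitivity bimodule induces equivariant isomorphisms of the centres and of the ordered $K_0$-groups.

(ii)$\Rightarrow$(iii). The map $x\mapsto[U_x]$ identifies $H_\te$ equivariantly with the group of components of the unitary group of the centre. The rank $2^{n-1}$ of $K_0(A_\te)$ determines $n$. Every state on $K_0(A_\te)$ comes from a tracial state, since $A_\te$ is exact, and all tracial states agree on $K_0$ \cite[Lemma~2.3]{El}. So an equivariant order isomorphism multiplies the trace by some $\lambda>0$. It also preserves the groups of $F$-invariant classes.

(iii)$\Rightarrow$(i). The inclusion $A_\eta\to C^*(H_\te)\otimes A_\eta$ and evaluation at the trivial character are equivariant and preserve the trace on $K_0$. Hence $\cR^F_{0\oplus\eta}=\cR^F_\eta$ for all $F$. By Proposition~\ref{prp:split} and the implications already proved, the nondegenerate parameters $\eta$ and $\eta'$ again satisfy (iii). An equivariant Morita equivalence between $A_\eta$ and $A_{\eta'}$ can be tensored with $C^*(H_\te)\cong C^*(H_{\te'})$. We may therefore assume that $A=A_\te$ and $A'=A_{\te'}$ are simple.

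By Lemma~\ref{lem:deform} and Theorem~\ref{thm:KK}(i), both are $KK^G$-equivalent to $X=C^*(L)$. Their traces become homomorphisms $\tau,\tau':\bM\to\R$ with $\tau'(\bM_F)=\lambda\tau(\bM_F)$. By \eqref{eq:rankbound}, Proposition~\ref{prp:traces} and Theorem~\ref{thm:KK}(ii), there is an invertible $\kappa\in KK^G(A,A')$ that multiplies the trace on $K_0$ by $\lambda$.

The class $\kappa_*[1]\in K^G_0(A')=K_0(A'\rtimes G)$ has trace $\lambda/k>0$. By Section~\ref{sec:outer}, it is represented by an equivariant finitely generated projective Hilbert $A'$-module $\mathcal E$. Put $A''=\mathcal K(\mathcal E)$. This is a corner of a matrix algebra over $A'$, and $\mathcal E$ implements $A''\sim_GA'$. The action on $A''$ is strongly outer, since outerness on a factor passes to amplifications and invariant corners. The composite of $\kappa$ with the inverse of $[\mathcal E]$ preserves the unit and the normalized trace. By Proposition~\ref{prp:Gardella}, the actions on $A$ and $A''$ are cocycle conjugate. Hence $A\sim_GA''\sim_GA'$.

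For the last assertion, a cocycle conjugacy clearly induces an isomorphism of the stated kind. Conversely, let $\psi$ be such an isomorphism. It preserves the trace. Under the above identifications with $X$, it induces an element of $\mathcal G$, which lifts to an invertible $\kappa\in KK^G(A,A')$ by Theorem~\ref{thm:KK}(ii). The maps $\kappa_*$ and $\psi$ agree on $\bM$. So $\kappa$ preserves the trace and the $G$-invariant class $[1]$, and Proposition~\ref{prp:Gardella} applies.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Classification of the crossed products}

The proof of part (i) compares fibres over the centre, as is done for the flip in \cite[Section~5.3]{CK}. In addition we have to recover the stabilizers, the central lattice and the traces on the singular fibres.

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
(i) Changing the generator of $G$ does not change the crossed product, so sufficiency follows from \cite{Co,CMW}.

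Suppose that $B\sim_MB'$. By Proposition~\ref{prp:split}, we may take $B=(C(Z)\otimes A_\eta)\rtimes G$, where $Z=\widehat{H_\te}$ has dimension $r>0$ and $\eta$ is nondegenerate of size $m$. We treat $B'$ in the same way. Since $B'$ is not simple, $r'>0$. The action on $Z$ is free outside a finite set, so the centre of $B$ is $C(Z/G)$. Write $B'=eM_N(B)e$ with $e$ a full projection. This identifies $Z/G$ with $Z'/G'$, whence $r=r'$. It also makes each fibre $B'_x$ a full corner of $M_N(B_x)$. If the orbit $x$ has stabilizer $G_x$, then
\[
 B_x\cong M_{[G:G_x]}(A_\eta\rtimes G_x).
\]
A point which is free on both sides gives $A_\eta\sim_MA_{\eta'}$, so $m=m'$.

We claim that $|G_x|=|G'_x|$ for all $x$. If $m=0$, then $|G_x|$ is the number of irreducible representations of $B_x$. If $r=1$, then $k=k'=2$, and the singular orbits are the endpoints of the interval $Z/G$. Let $m>0$ and $r\geq2$. Over the free orbits $B$ is locally trivial, so the groups $K_1(B_y)$ form a local system there. The Morita equivalence identifies this system with that of $B'$ outside a finite set. It is associated with the covering $Z\to Z/G$ and with the $G$-module $K_1(A_\eta)\cong\Lambda^{\odd}\Z^m$, which is faithful. Hence its monodromy group over every sufficiently small connected punctured neighbourhood of $x$ is $G_x$. This proves the claim. Taking the maximum over $x$ gives $k=k'$, and so $G_x=G'_x$.

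Next we recover the central lattice. If $r\leq2$, then $\cO$ is a principal ideal domain, and $H_\te\cong H_{\te'}$. If $r\geq3$, the space of free orbits has fundamental group $H_\te^*\rtimes G$. The subgroup $H_\te^*$ consists of the elements with finitely many conjugates. So $H_\te\cong H_{\te'}$ as $G$-modules, once $W'$ is replaced by a suitable power $(W')^j$ with $j$ prime to $k$. This replacement does not affect the groups $\cR^F_{\te'}$.

Finally, let $\Psi:B\to C(Z/G)$ be the centre-valued trace obtained by taking the coefficient of the identity of $G$, applying $\tau_\eta$, and averaging over $G$. By \eqref{eq:range}, its value $\Psi_x$ at $x$ has range $k^{-1}\cR^{G_x}_\eta$ on $K_0(B_x)$. The continuous positive function $\Psi(e)$ therefore takes countably many values on a connected space, so it is a constant $\lambda^{-1}$. The centre-valued traces $\lambda\Psi$ and $\Psi'$ of $B'$ agree over the free orbits, where the fibres have unique tracial states. By continuity they agree everywhere. Thus $\cR^F_{\eta'}=\lambda\cR^F_\eta$ for every stabilizer $F$, and in particular whenever $F$ is trivial or has prime power order.

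Let $F$ be an arbitrary nontrivial subgroup, with Sylow subgroups $F_p$. Summing over cosets gives $[F:F_p]\cR^{F_p}_\eta\subseteq\cR^F_\eta\subseteq\cR^{F_p}_\eta$, and so $\cR^F_\eta=\bigcap_p\cR^{F_p}_\eta$. The equality therefore holds for all $F$, and Theorem~\ref{thm:main} applies.

(ii) The algebra $B$ is simple, and $B'$ is simple if and only if $\te'$ is nondegenerate. In that case both algebras have tracial rank zero and a unique tracial state. By Lemmas~\ref{lem:deform} and~\ref{lem:LL}, they satisfy the UCT and have finitely generated free $K$-groups. The ranks depend only on the dimension and the order, by Theorem~\ref{thm:KK}(i). The order on $K_0(B)$ is determined by the trace, which by \eqref{eq:range} is a split surjection onto $k^{-1}\cR^G_\te$. The stated conditions thus say exactly that the $K_1$-groups and the ordered $K_0$-groups are isomorphic. This is necessary for Morita equivalence. It is sufficient by Lin's theorem \cite{Lin}, applied to $B$ and a suitable corner of a matrix algebra over $B'$.
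\end{proof}

\subsection{Examples}

\begin{exa}\label{exa:four}
Let $n=k=4$, and let $W$ be given by $e_1\mapsto e_2\mapsto-e_1$ and $e_3\mapsto e_4\mapsto-e_3$. It preserves the parameters with
\[
 \te_{12}=\te_{34}=t,\qquad\te_{13}=\te_{24}=x,\qquad\te_{14}=-\te_{23}=y,
\]
for which $\pf\te=t^2-x^2-y^2$. The group $(\Lambda^2L)^G$ has basis $e_{12}$, $e_{34}$, $e_{13}+e_{24}$, $e_{14}-e_{23}$. So $\cR^{\{1\}}_\te$ is generated by $1,t,x,y,\pf\te$, and $\cR^G_\te$ by $1,t,2x,2y,\pf\te$. The following four parameters are irrational multiples of invertible integer matrices, and hence nondegenerate.
\[
\begin{array}{c|c|c|c}
 &(t,x,y)&\cR^{\{1\}}&\cR^G\\\hline
 \te_1&(\sqrt2,0,0)&\Z[\sqrt2]&\Z[\sqrt2]\\
 \te_2&(0,\sqrt2,0)&\Z[\sqrt2]&\Z[2\sqrt2]\\
 \te_3&(2\sqrt2,0,0)&\Z[2\sqrt2]&\Z[2\sqrt2]\\
 \te_4&(0,2^{-1/2},2^{-1/2})&2^{-1/2}\Z[\sqrt2]&\Z[\sqrt2]
\end{array}
\]
The groups $\Z[\sqrt2]$ and $\Z[2\sqrt2]$ have different multiplier rings, so they are not proportional. Thus $\te_1$ and $\te_2$ give Morita equivalent tori with inequivalent crossed products, while $\te_2$ and $\te_3$ give inequivalent tori with Morita equivalent crossed products. For $\te_1$ and $\te_4$, the tori are Morita equivalent and so are the crossed products. The actions are nevertheless inequivalent, since the index of $\cR^G$ in $\cR^{\{1\}}$ is $1$ in one case and $2$ in the other.
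\end{exa}

\begin{exa}\label{exa:23}
Let $k=23$. The class group of $\cO$ has order $3$, and complex conjugation acts on it by inversion. Choose a non-principal ideal $\mathfrak a$, and put $\mathfrak b=\mathfrak a\bar{\mathfrak a}^{-1}$, which is again non-principal. Let $\te$ and $\te'$ be the restrictions to $L=\cO$ and $L'=\mathfrak b$ of the form
\[
 (x,y)\longmapsto\sqrt2\,\operatorname{Tr}_{\Q(\zeta_k)/\Q}\bigl((\zeta_k-\zeta_k^{-1})x\bar y\bigr).
\]
Both are invariant and nondegenerate. At each prime $\ell$, the module $\mathfrak b_\ell$ has a generator $b$ with $b\bar b=1$, and multiplication by $b$ is an equivariant isometry $L_\ell\to L'_\ell$. So the subgroups $\cR^F_\te$ and $\cR^F_{\te'}$ of $\Q(\sqrt2)$ agree at every prime, and they are equal. By Theorem~\ref{thm:main}, $A_\te\sim_GA_{\te'}$.

However, $L^*\oplus L$ is a free $\cO$-module, while $(L')^*\oplus L'\cong\mathfrak b\oplus\mathfrak b$ is not. The two actions on $\Z^{44}$ are thus not conjugate even in $\GL_{44}(\Z)$. In particular, the conjugacy condition of \cite[Theorem~1.1]{CK} is not necessary for equivariant Morita equivalence.
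\end{exa}

\appendix
\section{Two computations}\label{app}

We use the inequality $k\leq\varphi^2$, which holds for $k>6$.

\subsection{}\label{app:characters}

\begin{proof}[Proof of Lemma~\ref{lem:characters}]
(i) We may assume that $d=1$. The multiplicity of $\chi$ is $k^{-1}\sum_g\overline{\chi(g)}\det(1+g)$. By \eqref{eq:fixed}, $\det(1+g)$ depends only on the order $e$ of $-g$. It equals $0$, $2^\varphi$, $3^{\varphi/2}$ and $5^{\varphi/4}$ for $e=1,2,3,5$ respectively, and it is at most $2^{\varphi/2}$ for every other $e$. So it suffices that
\[
 2\,(3/4)^{\varphi/2}+4\,(5/16)^{\varphi/4}+k\,2^{-\varphi/2}<1.
\]
This holds for $\varphi\geq18$ because $k\leq\varphi^2$, and for $\varphi=16$ because then $k\leq60$. The value $\varphi=14$ is not attained. If $\varphi=12$, then $k\in\{26,28,36,42\}$, and the terms with $g\neq1$ add up to at most $2\cdot3^6+38\cdot2^6<2^{12}$. If $\varphi=10$, then $k=22$, and they add up to at most $20\cdot2^5<2^{10}$.

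(ii) Identify $\widehat G$ with $\Z/k\Z$. A residue occurs if and only if it is a sum of units in which each unit is used at most $d$ times. By Galois symmetry, it suffices to treat the divisors $m>1$ of $k$ for which $k/m$ is not a power of $2$. By (i) we may assume that $\varphi\leq8$. The following congruences modulo $k$ cover all cases.
\[
\begin{array}{c|l}
 k&\\\hline
 6&2\equiv1+1\quad(d\geq2)\\
 10&2\equiv3+9\\
 12&2\equiv1+1\quad(d\geq2),\quad4\equiv5+11\\
 14&2\equiv3+13\\
 18&2\equiv7+13,\quad3\equiv1+7+13,\quad6\equiv1+5\\
 20&2\equiv3+19,\quad4\equiv1+3\\
 24&2\equiv7+19,\quad4\equiv5+23,\quad8\equiv1+7\\
 30&2\equiv13+19,\quad3\equiv1+13+19,\quad5\equiv7+11+17,\quad6\equiv7+29,\quad10\equiv11+29
\end{array}
\]
\end{proof}

\subsection{}\label{app:stabilizer}

\begin{proof}[Proof of Lemma~\ref{lem:stabilizer}]
Suppose that $y\in\fH_p$ has rank one and $\tau y=0$. For $c\in\Z_p$, the element $1+cy$ fixes $\tau$ and has determinant $1+c\operatorname{tr}y$. It lies in $\fH_p^\times$ whenever this determinant is a unit. So it suffices to find such a $y$ whose trace is a unit or, if $p\leq3$, has valuation at most $1$.

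Let $p^s$ be the largest power of $p$ dividing $k/2$. Any two types differ by at most $s$. Take a primitive vector $v$ in the kernel of $\tau$ on $\bM_p$, and let $m_t$ be the valuation of its component in $N_t$. Choose $j$ with $m_j=0$, and choose $i$ minimizing $m_i+i$. Put $\mu=m_i+i$, so that $i\leq\mu\leq j$. By \eqref{eq:flag},
\[
 v\in(\bM_{P_\mu})_p\subseteq(\bM_{P_i})_p,\qquad p^{j-\mu}v\in(\bM_{P_j})_p .
\]
Hence $\fH_p$ contains the map which sends a given basis vector of type $i$ to $v$ and kills the other basis vectors. Likewise it contains the map which sends a given basis vector of type $j$ to $p^{j-\mu}v$. For suitable basis vectors, the traces of these maps have valuations $m_i$ and $j-\mu$. The sum of the two valuations is $j-i\leq s$, so one of them is at most $\lfloor s/2\rfloor$. This settles the case $s\leq1$, and the case where $p\leq3$ and $s\leq3$.

In the remaining cases, $k$ is divisible by $32$, by $81$, or by $p^2$ with $p\geq5$. So $k=32$, or $k=50$, or $\varphi\geq32$. In each case $k(s+1)<2^{\varphi/2}$. For $\varphi\geq32$ this follows from $k(s+1)\leq k\log_2k\leq2\varphi^2\log_2\varphi$.

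The trace of $g$ on $M$ is $\frac12(\det(1+g)+\det(1-g))$. It is nonnegative, and it equals $2^{n-1}$ for $g=\pm1$. Therefore $\rank\bM\geq2^n/k$, and some $N_t$ has rank at least
\[
 \frac{2^n}{k(s+1)}>2^{\,n-\varphi/2}.
\]
Thus $\tau$ kills a primitive vector $v\in N_t$. Take for $y$ a projection onto $\Z_pv$ which vanishes on $N_{t'}$ for all $t'\neq t$.
\end{proof}

\end{document}
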